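\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\ddb{\partial\bar\partial}

\title[$p$-K\"ahler and SKT structures]{On the existence of $p$-K\"ahler and SKT structures on fibred manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact SKT manifold fibred meromorphically over a projective manifold, with one smooth K\"ahler fibre and arbitrary singular fibres. We prove that $M$ is K\"ahler if and only if this fibre is not homologous to zero, if and only if $M$ is $p$-K\"ahler for some $p<\dim M$, if and only if $h_A^{0,1}=h_{BC}^{0,1}$. It follows that a $p$-K\"ahler SKT $n$-fold of algebraic dimension at least $n-p-1$ is K\"ahler. The case $p=n-1$ is the recently proved Fino--Vezzoni conjecture. We also construct, in every dimension $n\geq 3$, a non-K\"ahler SKT manifold diffeomorphic to a projective one.
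\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian metric on $M$, which we identify with its fundamental form $\omega$, is {\em SKT} if
$$
\ddb\omega=0 .
$$
A real $(p,p)$-form is {\em weakly positive} if it is nonnegative on every complex $p$-plane, and {\em transverse} if it is positive on every such plane. Following \cite{AA}, we call $M$ {\em $p$-K\"ahler}, for $1\leq p\leq n-1$, if it carries a closed transverse $(p,p)$-form. For $p=1$ these are the K\"ahler manifolds, and for $p=n-1$ they are the balanced manifolds of Michelsohn \cite{Mi}.

Fino and Vezzoni conjectured in \cite{FV1} that a balanced manifold with an SKT metric is K\"ahler, and they treated nilmanifolds in \cite{FV2}. The conjecture is now a theorem, due to Ren and Tang \cite{RT} for threefolds and to Chen and Zheng \cite{CZ1} and Conti and Marigliano \cite{CM} in general. Thus the following statement holds at both ends of the range of $p$.

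\medskip
\noindent{\bf Conjecture.} {\em For every $1\le p\le n-1$, a compact $p$-K\"ahler manifold with an SKT metric is K\"ahler.}

\medskip
A second problem is to decide from cohomological data whether an SKT manifold is K\"ahler. Every compact complex surface is SKT, and it is K\"ahler exactly when $b_1$ is even (see \cite{Bu,La}). For an elliptic surface this means that the general fibre is not homologous to zero \cite{Miy,HL}. Ren and Tang \cite{RT} showed that an SKT threefold is K\"ahler exactly when its Aeppli and Bott--Chern numbers satisfy $h^{0,1}_A=h^{0,1}_{BC}$, by an argument specific to dimension three. In higher dimension there are K\"ahler criteria of Blanchard \cite{Bl} for fibre bundles and of Harvey and Lawson \cite{HL} for submersions with one-dimensional fibres. For $p$-K\"ahler structures on fibrations and Lie groups we refer to \cite{FGM}.

We solve both problems, in all dimensions, for manifolds fibred over a projective base with a K\"ahler fibre.

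\begin{theorem}\label{main}
Let $M$ be a compact SKT manifold, $\mu\colon X\to M$ a modification with $X$ smooth, and $f\colon X\to B$ a holomorphic map with connected fibres onto a projective manifold. Assume that $f$ has a smooth fibre $F$ which is K\"ahler. Then the following are equivalent:
\begin{enumerate}
\item $M$ is K\"ahler;
\item $\mu_*[F]\neq 0$ in $H_*(M,\R)$;
\item $M$ is $p$-K\"ahler for some $1\leq p\leq n-1$;
\item $h^{0,1}_A(M)=h^{0,1}_{BC}(M)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the other fibres. The theorem can therefore be applied to algebraic reductions. We write $a(M)$ for the algebraic dimension.

\begin{theorem}\label{alg}
Let $M$ be a compact $p$-K\"ahler $n$-fold with an SKT metric. Then $M$ is K\"ahler if $a(M)\geq n-p-1$. It is also K\"ahler if all its irreducible subvarieties $Z$ with $\dim Z\geq p+2$ and $a(Z)=0$ belong to Fujiki's class $\mathcal C$.
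\end{theorem}

In contrast with the case of surfaces, conditions (2) and (4) cannot be replaced by a condition on the underlying smooth manifold.

\begin{theorem}\label{diffeo}
For every $n\geq 3$ there is a non-K\"ahler $n$-fold which satisfies the hypotheses of Theorem \ref{main} and is diffeomorphic to a rational projective manifold.
\end{theorem}

We do not prove the Conjecture in full. Theorem \ref{alg} reduces it to varieties without nonconstant meromorphic functions, and that case remains open. The results of \cite{CZ1,CZ2,CM} are used in our proofs.

The main new step concerns a non-K\"ahler fibration over a curve. The SKT condition makes the K\"ahler classes of the fibres flat. Then the Leray differential, which is Blanchard's obstruction, produces a segment of K\"ahler classes on a very general fibre. Along this segment the volume is too large compared with the pairing against any closed $(p,p)$-form of the total space, so no such form can be transverse.

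\section{Proof of Theorem \ref{main}}

Manifolds are connected, and cohomology has real coefficients. A real $(1,1)$-form or current is {\em Aeppli exact} if it equals $(d\xi)^{1,1}$ for a real $\xi$ of degree one. For a compact SKT manifold $(Y,\omega)$, let $\mathcal H(Y)$ be the set of positive forms $\omega+(d\xi)^{1,1}$, and put
$$
V(Y)=\sup_{\omega'\in\mathcal H(Y)}\int_Y(\omega')^{\dim Y}\in(0,+\infty].
$$
Submanifolds carry the restricted metric. If $\pi\colon Y'\to Y$ is a projective morphism from a compact manifold, then $Y'$ is SKT: add to $\pi^*\omega$ a small multiple of the curvature of a relatively positive line bundle (cf.\ \cite{FT}).

We begin with four known results.

\begin{lemma}\label{known}
A compact SKT manifold $Y$ is K\"ahler if it is balanced \cite{CZ1,CM}, or if $V(Y)<\infty$ \cite[Theorem 1]{CZ2}, or if it belongs to the class $\mathcal C$ \cite{Ch}.
\end{lemma}

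\begin{lemma}[{\cite{LZ}, \cite[Lemma 2.1]{St}}]\label{class}
If $\omega$ is an SKT metric on a compact K\"ahler manifold $Y$, then $\mathcal H(Y)$ contains a K\"ahler form $h$.
\end{lemma}

By the $\ddb$-lemma the class $k(Y)=[h]\in H^2(Y)$ is unique, so it is compatible with restriction to submanifolds. Let $\omega'=h+(d\xi)^{1,1}\in \mathcal H(Y)$ and $\sigma=(d\xi)^{2,0}$. The $(e,e)$-part of $(h+d\xi)^e$ is $(\omega')^e$ plus positive multiples of the forms $(\omega')^{e-2j}\wedge\sigma^j\wedge\bar\sigma^j$. Hence, for every effective $e$-cycle $Z$,
\begin{equation}\label{vol}
\int_Z(\omega')^e\leq k(Y)^e\cdot Z,\qquad\text{and in particular}\qquad V(Y)=k(Y)^{\dim Y}.
\end{equation}

\begin{lemma}\label{currents}
A compact complex manifold which is not balanced carries a nonzero positive Aeppli exact $(1,1)$-current \cite{Mi}. On a compact complex manifold, a positive $\ddb$-closed $(1,1)$-current supported on a proper analytic subset is an effective real divisor \cite{Bas}.
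\end{lemma}

\begin{lemma}[{\cite{GNA}, see also \cite[\S 11.3]{PS}}]\label{lict}
Let $f$ be a proper holomorphic map from a complex manifold to a disc, smooth away from $Y=f^{-1}(0)$. Assume that $Y$ is a reduced simple normal crossing divisor, and that some class in $H^2(Y)$ is K\"ahler on every component of $Y$. Then every monodromy invariant cohomology class of a nearby fibre extends to a neighbourhood of $Y$.
\end{lemma}

This is the local invariant cycle theorem. It is often quoted for a K\"ahler total space. The K\"ahler class serves only to polarize the $E_1$-term of Steenbrink's spectral sequence, and a class as in the statement suffices for this.

The next lemma makes $V$ semicontinuous in families.

\begin{lemma}\label{extension}
If $D$ is a smooth hypersurface of a compact SKT manifold $(X,\omega)$, then every $\omega_D\in\mathcal H(D)$ is the restriction of an element of $\mathcal H(X)$.
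\end{lemma}

\begin{proof}
Choose a real $1$-form $\xi$ on $X$ with $(\omega+(d\xi)^{1,1})|_D=\omega_D$. Let $s$ be a section defining $D$, and put $\rho=\log|s|^2$ and $N=i\partial\rho\wedge\bar\partial\rho$. Off $D$ we have $i\ddb\rho=-\Theta$, with $\Theta$ smooth on $X$. The form $e^\rho N$ is smooth and semipositive, and its kernel along $D$ is $TD$. So there are $K,\delta>0$ such that, near $D$,
$$
\omega+u\,(d\xi)^{1,1}+Ke^\rho N\geq 2\delta\omega\qquad\text{for all }u\in[0,1].
$$
For large $R$ choose cut-off functions $\chi,\chi_1$ of $\rho$ as follows: $\chi=1$ for $\rho\le-2R$, $\chi=0$ for $\rho\geq -R$, and $|\chi'|\leq 2/R$; while $\chi_1=1$ for $\rho\leq -R$ and $\chi_1=0$ for $\rho\geq 1-R$. By the Cauchy--Schwarz inequality there is $K'$, independent of $R$, with
$$
\chi'\,(d\rho\wedge\xi)^{1,1}\geq-\delta\omega-K'(\chi')^2N .
$$
Define $\varphi(\rho)$ by $\varphi''=Ke^\rho\chi_1+K'(\chi')^2$ and $\varphi=Ke^\rho$ for $\rho\leq-2R$. Then $\varphi(\rho)$ is smooth on $X$, it vanishes on $D$, and $0\leq\varphi'\leq Ke^{1-R}+4K'/R$. The form
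$$
\omega'=\omega+(d(\chi\xi))^{1,1}+i\ddb\varphi(\rho)
$$
restricts to $\omega_D$. It is at least $\delta\omega-\varphi'\Theta$ where $\rho\leq -R$, and at least $\omega-\varphi'\Theta$ elsewhere. So it is positive for large $R$.
\end{proof}

Now let $(X,\omega)$ be a compact SKT manifold of dimension $m+1\geq2$, and let $f\colon X\to C$ be a holomorphic map with connected fibres $F_t$ onto a smooth curve. Let $C^\circ$ be the set of regular values. Integrals of a smooth form over the divisors $F_t$ are continuous in $t$. Therefore Lemma \ref{extension} gives, for every smooth component $D$ of any fibre $F_{t_0}$,
\begin{equation}\label{lsc}
V(D)\leq\liminf_{t\to t_0,\ t\in C^\circ}V(F_t).
\end{equation}

\begin{lemma}\label{flat}
If one smooth fibre is K\"ahler, then all smooth fibres are K\"ahler, and the classes $k_t=k(F_t)$ form a flat section of $R^2f_*\R$ over $C^\circ$.
\end{lemma}

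\begin{proof}
By the Kodaira--Spencer stability theorem, the set $U\subset C^\circ$ of K\"ahler fibres is open, and locally on $U$ there are K\"ahler metrics depending smoothly on $t$. Their harmonic projections $H$ and Green operators $G$ are smooth in $t$, because the Hodge numbers are locally constant. As $\ddb\omega=0$, on each fibre we have
$$
\omega=H\omega+\partial(\partial^*G\omega)+\bar\partial(\bar\partial^*\partial^*\partial G^2\omega).
$$
Thus, over a small disc in $U$, there is a real form $\omega'=\omega+(d\xi)^{1,1}$ which is closed on every fibre and represents $k_t$.

The form $\tau=\partial\omega'$ is closed and restricts to zero on the fibres. Write
$$
\tau=dt\wedge P+d\bar t\wedge Q,
$$
with $P$ of type $(1,1)$ and $Q$ of type $(2,0)$. Then $P$ and $Q$ are closed on the fibres, and the Gauss--Manin derivative of $k_t$ along $\partial/\partial t$ is $[P+\bar Q]$. Decompose $[P]=\lambda k_t+P_0$ with $P_0$ primitive, and put $v(t)=k_t^m=\int_{F_t}(\omega')^m$. We have $\partial(\omega')^m=m\,\tau\wedge(\omega')^{m-1}$ and
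$$
i\ddb(\omega')^m=m(m-1)\,i\,dt\wedge d\bar t\wedge(P\wedge\bar P-Q\wedge\bar Q)\wedge(\omega')^{m-2}.
$$
Integration over the fibres gives $v_t=m\lambda v$ and
$$
v_{t\bar t}=m(m-1)\big(|\lambda|^2v-\|P_0\|^2-\|[Q]\|^2\big),
$$
where $\|P_0\|^2=-P_0\bar P_0k_t^{m-2}$ and $\|[Q]\|^2=[Q][\bar Q]k_t^{m-2}$ are the Hodge--Riemann norms (for $m=1$ both $P_0$ and $[Q]$ vanish). Hence
\begin{equation}\label{super}
(\log v)_{t\bar t}=-m|\lambda|^2-\frac{m(m-1)}{v}\big(\|P_0\|^2+\|[Q]\|^2\big)\leq0 .
\end{equation}

By \eqref{vol} and Lemma \ref{known}, $V(F_t)$ equals $v(t)$ on $U$ and $+\infty$ on $C^\circ\setminus U$. Fix a real number $L$. The function $\min(\log V(F_t),L)$ is superharmonic on $U$, and by \eqref{lsc} it equals $L$ near every point of $C^\circ\setminus U$. It is bounded below, since $V(F_t)\geq\int_{F_t}\omega^m$. A bounded superharmonic function on a punctured compact curve is constant. Taking $L$ large, we see that $U=C^\circ$ and that $v$ is constant. Now \eqref{super} gives $[P]=[Q]=0$.
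\end{proof}

\begin{proposition}\label{curve}
Assume that $f\colon X\to C$ has a smooth K\"ahler fibre and that $X$ is not K\"ahler. Then
\begin{enumerate}
\item[(a)] the fibres are homologous to zero in $X$;
\item[(b)] for $1\leq p\leq m$, a closed weakly positive $(p,p)$-form on $X$ is nowhere transverse.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: the singular fibres.} Semistable reduction \cite{KKMS} gives a generically finite projective morphism $X'\to X$, where $X'$ is fibred over a finite cover of $C$ with reduced simple normal crossing fibres. The manifold $X'$ is SKT. It is not K\"ahler, for otherwise $X$ would be in the class $\mathcal C$. Both assertions for $X'$ imply those for $X$, so we may assume $X=X'$.

Let $Y=\sum D_i$ be a singular fibre. By Lemma \ref{flat} and \eqref{lsc} we have $V(D_i)<\infty$, so every $D_i$ is K\"ahler. The classes $k(D_i)$ agree on the intersections $D_i\cap D_j$. The Mayer--Vietoris spectral sequence of a normal crossing union of compact K\"ahler manifolds degenerates at $E_2$ \cite{PS}, so these classes come from a class $\ell\in H^2(Y)$. Thus Lemma \ref{lict} applies.

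Moreover, the symmetric form $q(D_i,D_j)=D_i\cdot D_j\cdot\ell^{m-1}$ satisfies $q(Y,\cdot)=0$. For $i\ne j$ it is positive if $D_i$ meets $D_j$, and zero otherwise. As $Y$ is connected, Zariski's lemma gives
\begin{equation}\label{zariski}
\ker q=\R\,Y .
\end{equation}

\smallskip
{\em Step 2: extension of invariant classes.} Fix $t_0\in C^\circ$, and put $F=F_{t_0}$ and $k=k_{t_0}$. Trivialize $f$ smoothly over a disc around $t_0$. Let $\theta$ be a $2$-form of integral one supported in a smaller disc $\Delta$. We claim that for every monodromy invariant class $u\in H^j(F)$ there is a smooth form $\tilde u$ on $X$ such that
\begin{equation}\label{residue}
[\tilde u|_F]=u,\qquad d\tilde u=f^*\theta\wedge u',
\end{equation}
where $u'$ is a closed $(j-1)$-form on $F$, pulled back by the trivialization.

By Lemma \ref{lict}, $u$ extends to a section of $R^jf_*\R$ over $C\setminus\{t_0\}$. Constructible sheaves on this open curve have no $H^2$, so the section comes from a closed form on $X\setminus F$. By the K\"unneth formula we may assume that, over a neighbourhood of $\bar\Delta$ with $t_0$ removed, this form is $u_0+\frac{d\phi}{2\pi}\wedge u'$. Here $\phi$ is the angular coordinate and $u_0,u'$ are closed forms on $F$. To get \eqref{residue}, replace $d\phi/2\pi$ by a smooth primitive of $\theta$ which agrees with it outside $\Delta$.

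\smallskip
{\em Step 3: proof of (a).} By Lemmas \ref{known} and \ref{currents} there is a positive Aeppli exact current $T\neq0$ on $X$. Over a disc in $C^\circ$, let $h$ be a real $(1,1)$-form which is K\"ahler on the fibres. For compactly supported $\chi\geq0$, the form $\chi(t)\,i\,dt\wedge d\bar t\wedge h^{m-1}$ is closed, so $T$ vanishes on it. By positivity $T=w\,i\,dt\wedge d\bar t$ over the disc, for some distribution $w$. Since $\ddb T=0$, the fibrewise Laplacian of $w$ vanishes, so $w$ is pulled back from the disc.

Hence $T=\int_{C^\circ}[F_t]\,d\nu(t)$ over $C^\circ$, where $\nu$ is a positive measure, finite because the volumes of the fibres are bounded below. By Lemma \ref{currents}, the remaining part of $T$ is an effective divisor $E$ supported on the singular fibres. In particular $T$ is closed. Its class restricts to zero on each K\"ahler manifold $D_i$, by the $\ddb$-lemma. So \eqref{zariski} shows that $E$ is a combination of whole fibres.

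The Bott--Chern class of $T$ is therefore a positive multiple of that of $f^*\theta$. Hence there is a smooth real $1$-form $\xi$ with
$$
d\xi=f^*\theta+\sigma+\bar\sigma,\qquad \sigma=\partial\xi^{1,0}.
$$
Comparing types gives $d\sigma=0$. Being holomorphic and $\partial$-exact, $\sigma$ vanishes on the smooth fibres. So, locally over $C^\circ$, we have $\sigma=dt\wedge\eta_t$, with $\eta_t$ a holomorphic $1$-form on $F_t$. In particular $\sigma^2=0$ and $\sigma\wedge f^*\theta=0$. With $\tilde k$ as in \eqref{residue}, Stokes' theorem gives
$$
0=\int_Xd\xi\wedge(\sigma+\bar\sigma)\wedge\tilde k^{m-1}
=2\int_{C^\circ}\Big(\int_{F_t}i\,\eta_t\wedge\bar\eta_t\wedge k_t^{m-1}\Big)\,i\,dt\wedge d\bar t .
$$
Thus $\sigma=0$ and $f^*\theta=d\xi$, which proves (a).

\smallskip
{\em Step 4: a segment of classes.} Let $I\subset H^1(F)$ be the invariant subspace, and let $I'$ be the span of the classes $gx-x$, with $g$ in the monodromy group. The flat class $k$ polarizes $R^1f_*\R$, and $I'=I^\perp$. By the theorem of the fixed part \cite[(7.22)]{Sch}, $I$ is a Hodge substructure. So $H^1(F)=I\oplus I'$. Write $d\tilde k=f^*\theta\wedge k'$, and let $\beta$ be the component of $[k']$ in $I$.

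Let $\gamma\in I$, with $d\tilde\gamma=r\,f^*\theta$ and $r\in\R$. Let $1\leq e\leq m$, and let $\Phi$ be a closed form of degree $2(m-e)$ on $X$. Integrating $d(\tilde\gamma\wedge\tilde k^e\wedge\Phi)$ over $X$, we obtain
\begin{equation}\label{stokes}
r\int_Fk^e\,\Phi=e\int_F\gamma\,\beta\,k^{e-1}\,\Phi .
\end{equation}
The component of $[k']$ in $I'$ does not contribute, because all the other factors are invariant.

Taking $\tilde\gamma=\xi$ and $\Phi=1$ shows that $\beta\neq0$. Write $\beta=[\operatorname{Re}\eta]$ with $\eta$ holomorphic, and take $\gamma=-c\,[\operatorname{Im}\eta]\in I$ with $c>0$. Then
$$
\alpha=\gamma\beta=\tfrac c2\,[i\eta\wedge\bar\eta]
$$
is an invariant semipositive $(1,1)$-class with $\alpha^2=0$. By \eqref{stokes} with $\Phi=1$ we have $r>0$, and we rescale so that $r=1$. Put $\kappa_s=k-(1-s)\alpha$. Then $\kappa_s^e=k^e-(1-s)e\,\alpha k^{e-1}$, so \eqref{stokes} becomes
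\begin{equation}\label{linear}
\int_F\kappa_s^e\,\Phi=s\int_Fk^e\,\Phi\qquad(1\leq e\leq m,\quad \Phi\text{ closed on }X).
\end{equation}

\smallskip
{\em Step 5: for $t_0$ outside a countable set, $\kappa_s$ is K\"ahler for all $s\in(0,1]$.} The Barlet space \cite{Bar} of cycles contained in fibres of $f$ has countably many irreducible components. Choose $t_0$ so that none of them has image $\{t_0\}$.

If the assertion fails, then for some $s>0$ the class $\kappa_s$ is nef but not K\"ahler. Call an irreducible subvariety $Z\subset F$ of dimension $e\geq1$ {\em null} if $\kappa_s^e\cdot Z=0$. Null subvarieties exist by the Demailly--P\u aun criterion \cite{DP}. Let $Z$ be one of maximal dimension $e$. By \eqref{linear} we have $e<m$.

The cycle $Z$ is isolated in the Barlet space of $F$. Otherwise it moves in a positive-dimensional irreducible family, which is compact since $F$ is K\"ahler \cite{Li}. As $\kappa_s$ is nef, all components of all members are null, and they cover an irreducible subvariety $W$ with $\dim W>e$. By maximality $W$ is not null. On a K\"ahler resolution of $W$, the class $\kappa_s$ is then nef with positive volume, so its null subvarieties lie in a proper analytic subset \cite{CT}. This is a contradiction.

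Let $\mathcal Z$ be a component through $Z$ of the space of cycles contained in fibres. It maps nonconstantly to $C$, and $Z$ is isolated in its fibre, so $\mathcal Z$ is a curve. Its part over $C^\circ$ is connected. Since $k$ and $\alpha$ are invariant, the numbers $k^e\cdot Z'$ and $\kappa_s^e\cdot Z'$ are constant as $Z'$ ranges over this part. By \eqref{vol} and continuity, the cycles of $\mathcal Z$ have bounded $\omega$-volume, so $\mathcal Z$ is compact \cite{Li}. They sweep out an $(e+1)$-cycle of $X$, which cuts a general fibre in a sum of finitely many members of $\mathcal Z$. Taking for $\Phi$ its Poincar\'e dual in \eqref{linear}, we get
$$
\kappa_s^e\cdot Z=s\,k^e\cdot Z>0,
$$
contrary to the choice of $Z$.

\smallskip
{\em Step 6: proof of (b).} Let $\Omega$ be a closed weakly positive $(p,p)$-form which is transverse on a nonempty open set. Choose $t_0$ as in Step 5 so that $F$ meets this set. If $p=m$, then $\int_F\Omega>0$, contradicting (a).

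Let $p<m$ and $e=m-p$, and fix a K\"ahler form $h\in k$. By \eqref{linear}, Step 5 and Yau's theorem \cite{Yau}, for $s\in(0,1]$ there is a K\"ahler form $h_s\in\kappa_s$ with $h_s^m=s\,h^m$. Choose a continuous function $\chi\geq0$ on $F$, not identically zero, such that $\Omega|_F-\chi h^p$ is weakly positive. By \eqref{linear} and the arithmetic-geometric mean inequality,
$$
s\int_Fk^e\,\Omega=\int_Fh_s^e\wedge\Omega\geq\int_F\chi\,h_s^e\wedge h^p\geq s^{e/m}\int_F\chi\,h^m .
$$
Since $e<m$, this fails for small $s$.
\end{proof}

We now pass to bases of any dimension. In view of Theorem \ref{alg} we work with an irreducible subvariety $Z$ of a compact SKT manifold $M$. Consider a dominant meromorphic map from $Z$ to a projective variety, with irreducible general fibre. A {\em good model} of this map consists of a projective modification $\mu\colon X\to Z$ with $X$ smooth, and a holomorphic map $f\colon X\to B$ onto a projective manifold, bimeromorphic to the given one, such that
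$$
\text{every prime divisor $D\subset X$ with $\operatorname{codim}f(D)\geq2$ is $\mu$-exceptional.}
$$
Good models exist: flatten the map \cite{Hi} and then resolve singularities. The manifold $X$ is SKT.

We shall use the negativity lemma \cite[Lemma 3.39]{KM}, whose proof applies to projective modifications of complex spaces: a $\mu$-exceptional real divisor of degree zero on all contracted curves is zero. In particular, an Aeppli exact $\mu$-exceptional divisor is zero.

\begin{lemma}\label{easy}
Assume that $M$ is $p$-K\"ahler and $\dim Z\geq p+1$. If $\dim Z=p+1$, or if the general fibre of $f$ has dimension at most $p$, then $X$ is K\"ahler.
\end{lemma}

\begin{proof}
Let $\Omega$ be a $p$-K\"ahler form and $\omega_B$ a K\"ahler form on $B$. Put $j=\dim Z-p-1$, so that $j=0$ or $j\leq\dim B-1$. The form $\Psi=\mu^*\Omega\wedge f^*\omega_B^j$ is closed and weakly positive. It is positive on a complex hyperplane whenever $d\mu$ is injective and $df$ has rank at least $j$ on that hyperplane. This holds for all hyperplanes at the points of a dense Zariski open set. It also holds for the tangent space at a general point of any prime divisor which is not $\mu$-exceptional.

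A positive Aeppli exact current vanishes on $\Psi$. By Lemma \ref{currents} it is therefore a $\mu$-exceptional divisor, and hence zero. So $X$ is balanced, and Lemma \ref{known} applies.
\end{proof}

For a curve $C\subset B$ we write $X_C=f^{-1}(C)$.

\begin{proposition}\label{general}
Assume that a good model $f\colon X\to B$ has a smooth K\"ahler fibre and that $X$ is not K\"ahler. Then, for a general complete intersection curve $C\subset B$ of high degree, the fibres are homologous to zero in $X_C$. Moreover, $M$ is not $p$-K\"ahler for any $p<\dim Z$.
\end{proposition}

\begin{proof}
Let $b=\dim B$, and let $m$ be the dimension of the general fibre. Both are positive, because $X$ is not in the class $\mathcal C$. Embed $B$ by a high power of an ample bundle. Let $\mathcal P$ be a dense Zariski open set of $(b-1)$-tuples of hyperplanes over which the curves $C$ and their preimages $X_C$ form smooth families. The vanishing of the fibre class in $X_C$ does not depend on $C\in\mathcal P$.

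The K\"ahler fibres lie over a nonempty open set, and two general points of $B$ lie on a curve of $\mathcal P$. By Lemma \ref{flat}, the fibres over a dense Zariski open set are K\"ahler. After shrinking $\mathcal P$, every $X_C$ has a smooth K\"ahler fibre.

Suppose that the fibre class is nonzero in $X_C$. By Proposition \ref{curve}(a) all the $X_C$ are K\"ahler. Near a given $C_0\in\mathcal P$, choose K\"ahler forms $h_C$ depending smoothly on $C$. Let $\nu$ be a smooth nonnegative measure supported near $C_0$ and positive at $C_0$, and put
$$
\Psi=\int_{\mathcal P}[X_C]\wedge h_C^m\,d\nu(C).
$$
This current is closed and positive, of bidimension $(1,1)$. It is smooth, because the incidence variety $\{(C,x):x\in X_C\}$ maps submersively to $X$. It is strictly positive at every point $x\in X_{C_0}$ where $f$ is a submersion, because the spaces $T_xX_C$, for nearby curves $C$ through $f(x)$, span $T_xX$.

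A positive Aeppli exact current $T$ vanishes on all these forms $\Psi$. It is therefore supported over a proper subvariety of $B$, and by Lemma \ref{currents} it is a divisor. A component lying over a divisor of $B$ would meet every $X_C$, and would pair positively with $\Psi$. So all components are $\mu$-exceptional, and $T=0$. Then $X$ is balanced, hence K\"ahler. This contradiction proves the first assertion.

In particular $X_C$ is not K\"ahler. If $\Omega$ were a $p$-K\"ahler form on $M$ with $p\leq m$, then $\mu^*\Omega|_{X_C}$ would contradict Proposition \ref{curve}(b) for general $C$. The range $m\le p<\dim Z$ is excluded by Lemma \ref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Clearly (1) implies the other conditions. Suppose that $M$ is not K\"ahler. We may replace $(X,f,\mu)$ by a good model. Indeed, this does not change the class in $M$ of a general fibre. Also, over a nonempty open set the new fibres are SKT and bimeromorphic to K\"ahler manifolds, so they are K\"ahler. By Lemma \ref{known}, $X$ is not K\"ahler. Proposition \ref{general} now shows that (2) and (3) fail.

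It remains to show that (4) fails. Remove from $B$ a subvariety of codimension at least two, so that on the complement $B'$ the discriminant $\Delta$ is a smooth divisor along which $R^1f_*\R$ is locally constant. A general $C$ lies in $B'$ and meets every component of $\Delta$ transversally.

The sheaf $R^1f_*\R$ has no nonzero local sections supported on $\Delta$. To see this, take a class of degree one on the tube over a small transverse disc, and suppose it vanishes on a smooth fibre. On the punctured tube it is a multiple of $f^*d\phi$, where $\phi$ is the angular coordinate. Its period on a small loop around a component of the singular fibre is zero, so this multiple is zero. Hence the class vanishes on the whole tube.

Thus a section of $R^1f_*\R$ over $B'$ is a monodromy invariant class which extends across one point of each component of $\Delta$. By the Lefschetz theorem, $\pi_1(C\setminus\Delta)\to\pi_1(B'\setminus\Delta)$ is onto. It follows that
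$$
H^0(B',R^1f_*\R)\longrightarrow H^0(C,R^1f_*\R)
$$
is bijective. The Leray differential $H^0(C,R^1f_*\R)\to H^2(C)$ is nonzero, since the fibre class vanishes in $X_C$. By naturality there is a class $[\theta]\in H^2(B')=H^2(B)$ with $\int_C\theta\neq0$ whose pull-back vanishes on $f^{-1}(B')$. So $f^*[\theta]=[E]$ for a real divisor $E$ lying over $B\setminus B'$.

Take $\theta$ harmonic on $B$. Then $\zeta=f^*\theta^{1,1}-E$ is a closed Aeppli exact current. Its Bott--Chern class is not zero. Indeed, on $X_C$ it is a nonzero multiple of the class of a fibre, which has positive degree for any Gauduchon metric.

The Bott--Chern class of $\mu_*\zeta$ is not zero either. Otherwise the class of $\zeta$ would be that of a $\mu$-exceptional divisor, and this divisor, being Aeppli exact, would vanish.

We have found on $M$ a smooth closed form $\partial u+\bar\partial\bar u$, with $u$ of type $(0,1)$, which is not $\ddb$-exact. Then $\ddb u=0$, but $u$ is not the sum of a closed form and a $\bar\partial$-exact one. So the natural map $H^{0,1}_{BC}(M)\to H^{0,1}_A(M)$, which is always injective, is not surjective, and (4) fails.
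\end{proof}

\begin{remark}
In Theorem \ref{main}, $M$ is automatically K\"ahler if $b_1(F)=0$, because the Leray differential above must be nonzero. The SKT hypothesis is essential. The twistor space of a K3 surface is balanced and fibres over $\PP^1$ with simply connected K\"ahler fibres which are not homologous to zero, yet it is not K\"ahler.
\end{remark}

\section{Proof of Theorem \ref{alg}}

\begin{proof}[Proof of Theorem $\ref{alg}$]
By Lemma \ref{easy}, applied to a constant map, every irreducible subvariety of dimension $p+1$ is in the class $\mathcal C$.

Let $Z\subset M$ be irreducible with $\dim Z\geq p+2$ and $a(Z)>0$. Take a good model $f\colon X\to B$ of its algebraic reduction, with general fibre $F$. If $\dim F\leq p$, then $X$ is K\"ahler by Lemma \ref{easy}. If $\mu(F)$ is in the class $\mathcal C$, then $F$ is K\"ahler by Lemma \ref{known}, and $X$ is K\"ahler by Proposition \ref{general}. In both cases $Z$ is in the class $\mathcal C$.

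Suppose that $a(M)\geq n-p-1$. Either $n=p+1$, or the above applies to $Z=M$ with $\dim F\leq p+1$. So $M$ is in the class $\mathcal C$. Under the second hypothesis of the theorem, induction on the dimension shows that all irreducible subvarieties of dimension at least $p+1$, including $M$, are in the class $\mathcal C$. In either case $M$ is K\"ahler by Lemma \ref{known}.
\end{proof}

\begin{remark}
In dimension four, the only case of the Conjecture left open is $p=2$ with $a(M)=0$.
\end{remark}

\section{Proof of Theorem \ref{diffeo}}

We use the classification of Wall and Jupp \cite{Wa,Ju}. A closed oriented simply connected smooth $6$-manifold with torsion-free homology is determined by $b_3$ and by $H^2(\,\cdot\,,\mathbb Z)$ together with its cubic form, $w_2$ and $p_1$. For its application to blow-ups of threefolds see \cite{OV}.

\begin{lemma}\label{sign}
Let $W$ be a simply connected compact complex threefold with torsion-free homology. Let $C_1,C_2\subset W$ be homologous smooth curves of genus $3$ and $2$, with $c_1(W)\cdot C_i=-3$. Then $\operatorname{Bl}_{C_1}W$ is diffeomorphic to $\operatorname{Bl}_{C_2}W\,\#\,(S^3\times S^3)$.
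\end{lemma}

\begin{proof}
Let $\epsilon_i$ be the class of the exceptional divisor over $C_i$. The normal bundles of $C_1$ and $C_2$ have degrees $1$ and $-1$, so $\epsilon_1^3=-1$ and $\epsilon_2^3=1$. For $x,y\in H^2(W,\mathbb Z)$ the blow-up formulas give
\begin{gather*}
xy\,\epsilon_i=0,\qquad x\,\epsilon_i^2=-x\cdot C_i,\qquad w_2=w_2(W)+\epsilon_i,\\
p_1\,x=p_1(W)\,x-3\,x\cdot C_i,\qquad p_1\,\epsilon_i=\epsilon_i^3,\qquad b_3=b_3(W)+2g(C_i).
\end{gather*}
So the map which fixes $H^2(W,\mathbb Z)$ and sends $\epsilon_1$ to $-\epsilon_2$ preserves the cubic form, $w_2$ and $p_1$, while the third Betti numbers differ by two.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{diffeo}$]
We first produce such curves by blow-ups inside a ball of any simply connected compact threefold $N$ with torsion-free homology. Blow up a point, with exceptional plane $S$. Blow up a point $Q\in S$, with exceptional plane $S'$. Blow up a smooth conic of $S'$ meeting the line $S\cap S'$ at two distinct points. Finally blow up a line of $S$ not passing through $Q$. Call the result $W$.

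The strict transform of $S$ is the blow-up of $\PP^2$ at $Q$ and at two points infinitely near to $Q$, which is a toric surface. Let $l$ be the class of a line, $q$ the total transform of the first exceptional curve, and $e_1,e_2$ the other two exceptional curves. The latter are fibres of the ruled surface over the conic, so they are homologous in $W$.

The classes $l-q$ and $2l-q-e_i$ are base point free. Hence the classes
$$
5l-3q-e_1-e_2\qquad\text{and}\qquad 5l-3q-2e_1
$$
are base point free, and they have positive square. They contain smooth connected curves $C_1$ and $C_2$, of genus $3$ and $2$, which are homologous in $W$. Moreover
$$
c_1(W)|_S=2l-2q-(e_1+e_2)-l,\qquad\text{so}\qquad c_1(W)\cdot C_i=5-6-2=-3 .
$$

Put $N_i=\operatorname{Bl}_{C_i}W$. The construction is local, so $N_i\cong N\#Z_i$ for closed oriented manifolds $Z_i$ which do not depend on $N$. For $N=\PP^3$, Lemma \ref{sign} shows that the rational projective threefold $N_1$ is diffeomorphic to
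$$
\PP^3\,\#\,Z_2\,\#\,(S^3\times S^3).
$$
Now let $N'$ be the blow-up at one point of the Calabi--Eckmann threefold $SU(2)\times SU(2)$, whose bi-invariant metric is SKT. Then $N'\cong(S^3\times S^3)\#\PP^3$. So the SKT threefold $N'_2$ is diffeomorphic to $N_1$.

The threefold $N'_2$ is an elliptic fibration over $\PP^1\times\PP^1$. Its general fibre is homologous to zero, so it is not K\"ahler. Products with $\PP^{n-3}$ give the examples in dimension $n$.
\end{proof}

\end{document}
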